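# Slow Escape from Driven Elliptical Billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the late escape of a monoenergetic ensemble from the breathing elliptical billiard, for which simulations have suggested a power law with an amplitude-dependent exponent. Let $R(t)$ be the fraction of particles that escape after time $t$. For weak harmonic driving, and almost every hole size and initial speed, we prove that $R(t)\ge c\ln t/t$. Any asymptotic exponent is therefore smaller than one, and the escaping particles have infinite mean lifetime. We also prove that, for generic nearby driving laws and holes, $R(t)$ is not bounded by any negative power of $t$. The two results come from two mechanisms acting at the edge of the hole.

---

A billiard with a hole reveals its dynamics through the fraction $N(t)$ of particles that are still inside at time $t$. For static integrable tables this fraction typically approaches its limit as $1/t$ [1,2]. For mixed phase spaces, simulations and transport models point to power laws, and the universality of their exponents has long been debated [3–5]. A periodically moving wall makes the collision map four-dimensional [6], and what is known about escape in this case is largely numerical [7–9].

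The reference model is the breathing ellipse of Lenz, Diakonos and Schmelcher [7,8]. They observed $N(t)\sim t^{-w_C}$, with an exponent that grows with the driving amplitude $C$, and explained it qualitatively by scattering across the separatrix. Itin and Neishtadt [10] had noted that Kolmogorov–Arnold–Moser (KAM) theory applies to certain slow deformations of the ellipse. Later work has mostly concerned energy growth [11,12]. To our knowledge, no bound on the escape tail of this model has been proved.

We prove such a bound for the model and the ensemble of Ref. [7] at small amplitude. The tail is heavier than any multiple of the integrable $1/t$ law. We then show that an arbitrarily small change of the driving law and the hole rules out every power law, although the wall remains an exact ellipse at all times.

We first collect the properties of the static ellipse that we need. Its semi-axes are $A_0>B_0>0$, and $f^2=A_0^2-B_0^2$. Librators are the orbits that pass between the foci. They hit the upper and lower halves of the wall alternately, and we identify these halves by reflection. In elliptic coordinates $(f\cosh\mu\cos\varphi,\,f\sinh\mu\sin\varphi)$, with $|\mu|\le\mu_0$ and $0<\varphi<\pi$, a librator of speed $v$ satisfies
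$$p_\varphi^2=v^2f^2(\sin^2\varphi-\sin^2\beta),\qquad p_\mu^2=v^2f^2(\sinh^2\mu+\sin^2\beta).$$
Here $\beta\in(0,\pi/2)$ is its turning angle.

We include the collision time $t\in\mathbb T=\mathbb R/2\pi\mathbb Z$ as a coordinate. The actions are
$$I_1=v\,a(\beta),\qquad I_2=-v^2/2,\qquad a(\beta)=\frac f\pi\int_\beta^{\pi-\beta}\sqrt{\sin^2\varphi-\sin^2\beta}\,d\varphi ,$$
and $a'<0$. The conjugate angles $\theta\in\mathbb T^2$ are generated by $S=\int_\beta^\varphi p_\varphi\,d\varphi+I_2t$. With $u=1/v$, the collision coordinates and the collision map become
$$\varphi=\varphi_0(\theta_1),\qquad t=\theta_2+u\,g(\theta_1),\qquad F_0(\theta,I)=(\theta+\alpha,I),\qquad \alpha=(\rho,\ell u). \tag{1}$$
The quantities $\varphi_0,g,\rho,\ell$ depend on $\beta$ but not on $u$, and $\ell>0$ is the mean chord length. The function $\varphi_0$ has a unique, nondegenerate minimum $\beta$ at $\theta_1=0$.

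Differentiating $S$ shows that $d\theta_1\propto d\varphi/p_\varphi$, and that $g'$ is a nonconstant affine function of $\sin^2\varphi_0$. Hence $g$ is not constant. Comparing the two separated motions gives
$$\rho=\pi\,\frac{\int_0^{\mu_0}\lambda\,d\mu}{\int_0^\infty\lambda\,d\mu},\qquad \lambda=(\sinh^2\mu+\sin^2\beta)^{-1/2}.$$
The denominator is the complete elliptic integral of modulus $\cos\beta$, which is the quarter period of the $\varphi$ motion. Since $\partial_\beta\ln\lambda$ increases with $\mu$, we have $\rho'<0$. Thus $I\mapsto\alpha$ is invertible, and $(\beta,u)$ can serve as coordinates on the frequency plane.

## Escape rate

A *driving law* is a smooth $2\pi$-periodic pair $D=(A,B)$. It defines the wall
$$\mathbf b(\varphi,t)=(A(t)\cos\varphi,\,B(t)\sin\varphi).$$
The harmonic law is $D_C=(A_0+C\sin t,\,B_0+C\sin t)$. Collisions are elastic, and a particle escapes when it hits the arc $|\varphi|<h$.

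As in Refs. [7,8], the particles start at $t=0$ on the innermost ellipse, whose semi-axes are $\min A$ and $\min B$. They have a common speed $v_0$, and their position angle and direction are uniformly distributed. We write
$$R(t)=N(t)-N(\infty)$$
for the fraction that escapes at a finite time later than $t$.

**Theorem.** *There is an integer $r$ such that, for almost every $(h_0,v_0)\in(0,\pi/2)\times(0,\infty)$ and all sufficiently small $C>0$, the following holds in*
$$\mathcal U_C=\{(D,h):\ |D-D_C|_{\mathcal C^r}<C^2,\ |h-h_0|<C^2\}.$$

*(a) For every $(D,h)\in\mathcal U_C$, and in particular for $(D_C,h_0)$, there is $c>0$ such that*
$$R(t)\ge c\,\frac{\ln t}{t}\qquad\text{for all large }t.$$

*(b) For all $(D,h)$ in a dense $G_\delta$ subset of $\mathcal U_C$, in the $\mathcal C^\infty$ topology,*
$$\limsup_{t\to\infty}\,t^wR(t)=\infty\qquad\text{for every }w>0 .$$

By (a), a law $R(t)\sim t^{-w}$ requires $w<1$, and $\int_0^\infty R\,dt=\infty$. By (b), generically there is no such law. Two mechanisms are responsible.

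1. *Grazing tori.* A KAM torus that barely reaches into the hole meets it in a small spot. Nearly resonant orbits miss this spot for a long time. These orbits play the role of the free channels of the periodic Lorentz gas [13].
2. *Isochronous islands.* The wall motion can create a stable periodic orbit at the edge of the hole whose neighbors all precess at almost the same, very slow rate. Creating highly degenerate periodic orbits by perturbation is an idea from Refs. [14,15]. Here it must be done in a four-dimensional phase space by varying only a function of time.

Below, $c$ and $K$ denote positive constants that may change from line to line, and $\|x\|$ is the distance from $x$ to $2\pi\mathbb Z$. All trajectories that we use have transversal collisions, with flight times bounded above and below.

**The collision map.** Let $\xi=(\varphi,t)$ and
$$P=(\mathbf v\cdot\partial_\varphi\mathbf b,\ \mathbf v\cdot\partial_t\mathbf b-\mathbf v^2/2).$$
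The elastic law says that $P$ has the same value for the incoming and outgoing velocities $\mathbf v^-$ and $\mathbf v^+$. The collision map $F$ is exact symplectic, because
$$F^*(P\,d\xi)-P\,d\xi=dL,\qquad L=\frac{|\mathbf b(\xi')-\mathbf b(\xi)|^2}{2(t'-t)}.$$
A change $\mathbf b\to\mathbf b+\epsilon\mathbf b_1$ changes $L$ to first order by $\epsilon L_1$, where
$$L_1=J^-\circ F-J^+,\qquad J^\pm=\mathbf v^\pm\cdot\mathbf b_1. \tag{2}$$
Differentiating the preceding identity shows that, up to $O(\epsilon^2)$, the new map is $F$ preceded by the time-$\epsilon$ flow of the Hamiltonian $-L_1$.

We use two standard results.

*KAM theorem* [16,17]. Let $F_0$ be an analytic integrable map with invertible frequency map. For $\gamma>0$ and $\tau>2$, let $\mathcal K$ be the set of $\alpha$ with $\|k\cdot\alpha\|\ge\frac\gamma2|k|^{-\tau}$ for all $k\in\mathbb Z^2\setminus\{0\}$. For each $j$ there is $r'$ with the following property. If a smooth exact symplectic map $F$ is at a small $\mathcal C^{r'}$ distance $\epsilon$ from $F_0$, then there is a smooth map $X(\theta,\alpha)$, equal to $(\theta,I(\alpha))+O(\epsilon)$ in $\mathcal C^j$, such that
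$$F(X(\theta,\alpha))=X(\theta+\alpha,\alpha),\qquad\alpha\in\mathcal K. \tag{3}$$
Here $\alpha$ ranges over a fixed compact part of the frequency domain.

*Birkhoff normal form* [18]. Near each of these tori there are smooth symplectic coordinates $(x,y)\in\mathbb T^2\times\mathbb R^2$ in which the torus is $y=0$ and
$$F(x,y)=(x+\nabla\Phi(y),\,y),\tag{4}$$
up to a remainder that vanishes to infinite order at $y=0$.

**Response to the harmonic driving.** Take $\mathbf b_1=\sin t\,(\cos\varphi,\sin\varphi)$. The momentum transfer $\mathbf v^--\mathbf v^+$ points along the outward normal, so on a static librator
$$J^--J^+=u^{-1}G(\theta_1)\sin(\theta_2+ug(\theta_1)),\qquad G>0,$$
with $G$ smooth and independent of $u$. The function $J^-$ has the same form with another smooth factor in place of $G$.

By (2), the equation $\chi(\theta+\alpha)-\chi(\theta)=L_1$ is solved by $\chi=J^-+\Psi$, where $\Psi=\operatorname{Im}(e^{i\theta_2}\hat\Psi)$ and
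$$\hat\Psi=\frac1u\sum_{n\in\mathbb Z}\frac{G_n(u)\,e^{in\theta_1}}{e^{i(n\rho+\ell u)}-1},\qquad G_n(u)=\frac1{2\pi}\int_0^{2\pi}G\,e^{iug-in\theta_1}d\theta_1 .$$
Define $Z$ and $W$ by
$$\operatorname{Im}(Ze^{i\theta_2})=\nabla_I\beta\cdot\partial_\theta\chi(0,\theta_2),\qquad W(\theta_1)=\operatorname{Re}(e^{-iug}\hat\Psi).$$
We will see that $Z$ measures the modulation of the turning angle, and $W$ that of the energy at $t=0$. Since $\nabla_I\beta=(u,\,au^2)/a'$,
$$Z=\frac i{a'}\sum_n\frac{(n+au)\,G_n(u)}{e^{i(n\rho+\ell u)}-1}+(\text{an entire function of }u).$$
Derivatives of these series are taken term by term.

**Lemma 1.** *If $\rho(\beta)/2\pi$ is irrational, then for almost every $u>0$ we have $Z\ne0$ and $\partial_u^2|Z|\neq0$, and $W$ is not constant in $\theta_1$.*

*Proof.* We continue the small-divisor series to complex $u$, as in Ref. [19]. The $G_n$ are entire and decay faster than any power of $n$, locally uniformly in $u$. Hence $Z$, $Z^*(u)=\overline{Z(\bar u)}$ and the corresponding continuation of $W$ are holomorphic for $\operatorname{Im}u>0$.

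In a nontangential sector with real vertex $u'$, and near that vertex,
$$|e^{\pm i(n\rho+\ell u)}-1|\ge c\max\{|u-u'|,\ \|n\rho+\ell u'\|\}. \tag{5}$$
Almost every $u'$ satisfies $\|n\rho+\ell u'\|\ge c(1+|n|)^{-2}$ for all $n$. At these points, dominated convergence shows that the series and their derivatives have nontangential limits equal to their real values. By the Luzin–Privalov theorem [20], a holomorphic function whose nontangential limit is zero on a set of positive measure vanishes identically. It therefore suffices to exhibit a singularity.

Let $u_j=2\pi j/\ell$. There is $j\ne0$ with $G_0(u_j)\ne0$. Otherwise the image of the measure $G\,d\theta_1$ under $g \bmod \ell$ would be uniform. This is impossible, because the set where $g>\max g-\epsilon$ has length at least $c\sqrt\epsilon$.

At this $u_j$ only the denominator with $n=0$ vanishes. By (5) and dominated convergence,
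$$Z\sim\frac{\zeta}{u-u_j},\qquad \zeta=\frac{a\,u_jG_0(u_j)}{a'\ell}\ne0,$$
nontangentially, and this relation may be differentiated. Put $\mathcal Z=ZZ^*$. Then
$$2\mathcal Z\mathcal Z''-\mathcal Z'^2\sim8|\zeta|^4(u-u_j)^{-6}.$$
So this function is nonzero almost everywhere on the real axis. There it vanishes if $Z=0$, and otherwise it equals $4|Z|^3\partial_u^2|Z|$.

Likewise, $(u-u_j)W$ tends to $\operatorname{Re}[G_0(u_j)e^{-iu_jg(\theta_1)}/(i\ell u_j)]$, together with its $\theta_1$ derivative. Since $g$ is not constant, that derivative is nonzero at some $\theta_1$. At this $\theta_1$ we get $\partial_{\theta_1}W\ne0$ for almost every $u$. ∎

Let $\alpha^0$ be the frequency with $(\beta,u)=(h_0,u_0)$, where $u_0=1/v_0$. For almost every $(h_0,v_0)$, the conclusions of Lemma 1 hold at $\alpha^0$, and $\|k\cdot\alpha^0\|\ge2\gamma|k|^{-3}$ for some $\gamma>0$ and all $k\neq 0$. We fix such a pair.

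Take $\tau=500$ in the definition of $\mathcal K$, and let $\mathcal K'\subset\mathcal K$ be defined by $\|k\cdot\alpha\|\ge\gamma|k|^{-20}$. A point within distance $\varrho$ of $\mathcal K'$ can violate the condition defining $\mathcal K$ only for $|k|\ge c\varrho^{-1/21}$. Summing the areas of the corresponding strips gives, in any bounded region,
$$\operatorname{area}\{\alpha\notin\mathcal K:\ \operatorname{dist}(\alpha,\mathcal K')\le\varrho\}=O(\varrho^{23}). \tag{6}$$
In particular, points of $\mathcal K'$ are density points of $\mathcal K$. At such points, Eq. (3) may be differentiated in $\alpha$ any number of times.

**Tori at the edge of the hole.** The ensemble is only a surface in the four-dimensional phase space. The next lemma shows that it nevertheless meets many tori that touch the edge of the hole.

**Lemma 2.** *For small $C$ and every $(D,h)\in\mathcal U_C$, there is an arc $\Gamma$ in the frequency plane, parametrized by $u$, with a neighborhood $\mathcal N$ such that:*

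*(i) For $\alpha\in\mathcal N$, the function $\varphi(X(\cdot,\alpha))$ has a unique, nondegenerate global minimum $m(\alpha)$, attained at $\theta^*(\alpha)$. Moreover $\partial_\beta m\ne0$, and $m=h$ on $\Gamma$.*

*(ii) A part of the ensemble has its first collision at the points $X(\Theta(\alpha),\alpha)$, $\alpha\in\mathcal N$. Here $\Theta$ is smooth, and $\alpha$ is distributed with a smooth positive density.*

*(iii) With $\Delta=\Theta-\theta^*$, the derivatives $\Delta'$ and $\alpha'$ along $\Gamma$ are linearly independent.*

*(iv) The set $\mathcal E=\Gamma\cap\mathcal K'$ has positive length.*

*Proof.* All constants in this proof are uniform on $\mathcal U_C$ and independent of $C$. Write $X=(\theta+\vartheta,\,I(\alpha)+\eta)$, where $\vartheta$ and $\eta$ are $O(C)$ in $\mathcal C^j$. Expanding (3) at $\alpha^0$ gives
$$\eta(\theta+\alpha)-\eta(\theta)=C\partial_\theta L_1+O(C^2),$$
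$$\vartheta(\theta+\alpha)-\vartheta(\theta)=\frac{\partial\alpha}{\partial I}\,\eta(\theta+\alpha)-C\partial_IL_1+O(C^2).$$
Since $L_1$ has zero mean, the second equation shows that $\eta$ has mean $O(C^2)$. The first then gives
$$\eta=C\partial_\theta\chi+O(C^2). \tag{7}$$
Both equations may be differentiated in $\alpha$ at $\alpha^0$, and solving each differentiated equation costs a fixed number of $\theta$ derivatives. We choose $j$, and then $r$, so large that (7) holds at $\alpha^0$ with all derivatives in $(\theta,u)$ up to order four. Because $\eta/C$ is bounded in $\mathcal C^j$, these derivatives change by only $O(C^2)$ when $\alpha$ moves by $O(C)$. From now on $\alpha$ is within $O(C)$ of $\alpha^0$, and $Z$, $W$ and their derivatives are evaluated at $\alpha^0$.

(i) By (1) and (7), minimizing $\varphi\circ X$ over $\theta_1$ gives
$$\beta+C\operatorname{Im}(Ze^{i\theta_2})+O(C^2),$$
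with the corresponding expansions of the derivatives. Since $Z\ne0$, this has a unique nondegenerate minimum in $\theta_2$. Hence
$$m=\beta-C|Z|+O(C^2),\qquad\partial_\beta m=1+O(C),\qquad\theta_1^*=O(C)\ \text{in }\mathcal C^1,$$
and $\theta_2^*$ has bounded derivatives. The equation $m=h$ defines a curve $\beta(u)$ with
$$\beta-h_0=O(C),\qquad\beta'=O(C),\qquad\beta''=C\,\partial_u^2|Z|+O(C^2). \tag{8}$$

(ii) Trace the incoming flight of a collision back to the innermost ellipse. This takes a time that is $O(C)$ in $\mathcal C^1$. The collision is the first one of an ensemble member if this time equals $t$ and the incoming speed is $v_0$. The first condition reads $\theta_2=-ug(\theta_1)+O(C)$. By (7), the incoming energy is
$$-P_2+\mathbf v^-\cdot\partial_t\mathbf b=\frac1{2u^2}-\eta_2+C\partial_{\theta_2}J^-+O(C^2)=\frac1{2u^2}-C\partial_{\theta_2}\Psi+O(C^2).$$
The ensemble can thus be parametrized by $(\theta_1,\beta)$, with
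$$u=u_0-Cu_0^3W(\theta_1)+O(C^2),\qquad\partial_\beta u=O(C), \tag{9}$$
where the first relation may be differentiated in $\theta_1$.

Restrict $\theta_1$ to a fixed closed interval on which $W'\ne0$. Then $(\theta_1,\beta)\mapsto(u,\beta)$ is a diffeomorphism onto its image. This image contains a neighborhood of an arc $\Gamma$ of the curve (8), of length between $cC$ and $KC$. Inverting the diffeomorphism defines $\Theta$.

(iii) Along $\Gamma$, Eq. (9) gives $|\Delta_1'|\ge c/C$ and $\Delta_2'=O(1/C)$. On the other hand, $\alpha'=(0,\ell)+O(C)$. Hence $|\det(\Delta',\alpha')|\ge c/C-O(1)>0$.

(iv) For $|k|\le cC^{-1/4}$, the condition defining $\mathcal K'$ holds on all of $\Gamma$, by the choice of $\alpha^0$. For larger $k$, write $\Gamma$ as a graph of $\alpha_1$ over $\alpha_2$. By (8), Lemma 1 and $\rho'\ne0$, its second derivative has modulus at least $cC$.

If $k_1\ne0$, the same lower bound holds for the second derivative of $k\cdot\alpha$. This function comes near $O(|k|)$ multiples of $2\pi$. The condition for $k$ therefore fails on a set of length
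$$O\big(|k|\,(|k|^{-20}/C)^{1/2}\big)=O(C^{-1/2}|k|^{-9}).$$
If $k_1=0$, the function is linear and the same bound holds. The sum over $|k|>cC^{-1/4}$ is $O(C^{5/4})$, which is less than the length of $\Gamma$. ∎

Particles with $\alpha\in\mathcal K\cap\mathcal N$ and $m(\alpha)>h$ never escape. Thus $N(\infty)>0$, as one expects from KAM theory, and this is why we formulate the decay law for $R$.

**Grazing tori: proof of (a).** Fix $(D,h)$. Constants may now depend on this pair. On $\mathcal N$ we use the coordinates $(u,d)$, where $d=h-m(\alpha)$ is the depth to which the torus reaches into the hole.

For small $d>0$, the hole cuts out of the torus a nonempty open set, contained in a disc of radius $K_0\sqrt d$ about $\theta^*$. If $\alpha\in\mathcal K$, the orbit is dense in its torus, so the particle escapes in finite time. However, it survives $n$ collisions if some $k\in\mathbb Z^2$ satisfies
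$$0<d<(4K_0|k|)^{-2},\qquad\|k\cdot\alpha\|\le\frac1{4n},\qquad\|k\cdot\Delta\|\ge1. \tag{10}$$
Indeed, for $0\le j\le n$ we then have $\|k\cdot(\Theta+j\alpha-\theta^*)\|\ge3/4$, whereas hitting the disc requires a value at most $1/4$.

We now estimate the area of the frequencies that satisfy (10). Choose a density point of $\mathcal E$ on $\Gamma$. At this point take a unit vector $e$ orthogonal to $\Delta'-\alpha'/2$. By Lemma 2(iii), $e\cdot\alpha'\ne0$. After shrinking $\Gamma$ and $\mathcal N$, all $k$ in a narrow cone about $e$ satisfy
$$c|k|\le|k\cdot\partial_u\alpha|\le K|k|,\qquad \frac25\le\frac{k\cdot\partial_u\Delta}{k\cdot\partial_u\alpha}\le\frac35,$$
where the derivatives are taken at fixed $d$.

On a curve of constant $d$, the zeros of $\|k\cdot\alpha\|$ are spaced by distances of order $1/|k|$. Between consecutive zeros, $k\cdot\Delta$ changes by an amount between $4\pi/5$ and $6\pi/5$. At least one of the two zeros therefore has $\|k\cdot\Delta\|\ge2\pi/5>1$. Around it, the last two conditions of (10) hold on an interval of length at least $c/(n|k|)$. They thus hold on a fraction at least $c/n$ of any interval much longer than $1/|k|$.

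Divide the $u$ axis into intervals of length $n^{-1/20}$, and let $U$ be the union of those that meet the projection of $\mathcal E$. The length of $U$ is bounded below. For each primitive vector $k$ in the cone with $n^{1/10}\le|k|\le n^{1/5}$, let $S_k$ be the set of frequencies with $u\in U$ that satisfy (10). Then
$$\operatorname{area}S_k\ge\frac c{n|k|^2},\qquad\text{and hence}\qquad\sum_k\operatorname{area}S_k\ge c\,\frac{\ln n}n ,$$
because primitive vectors have positive density in the cone.

Two distinct vectors $k,k'$ of this family are linearly independent. The map $\alpha\mapsto(k\cdot\alpha,k'\cdot\alpha)$ then preserves the measure on $\mathbb T^2$, so $S_k\cap S_{k'}$ has area $O(n^{-2})$. There are $O(n^{4/5})$ pairs, and the overlaps total $O(n^{-6/5})$.

Finally, every $S_k$ lies within $O(n^{-1/20})$ of $\mathcal E$. By (6), removing the frequencies outside $\mathcal K$ costs an area $O(n^{-23/20})$.

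It follows from Lemma 2(ii) that a fraction at least $c\ln n/n$ of the ensemble survives $n$ collisions and escapes later. Flight times are bounded below, so (a) follows. ∎

**Isochronous islands: proof of (b).** Let $\mathcal O_n$ be the interior of the set of $(D,h)\in\mathcal U_C$ for which $R(t)>t^{-1/n}$ for some $t>n$. The conclusion of (b) holds on $\bigcap_n\mathcal O_n$. By Baire's theorem it suffices to prove that each $\mathcal O_n$ is dense.

Fix $(D,h)$ and an integer $s>2n$. Choose $\alpha^*\in\mathcal E$, and let $\mathcal T$ be its torus. We have $\min_{\mathcal T}\varphi=h$, and $\mathcal T$ contains the first collision $z_{\rm in}$ of an ensemble member.

We use the coordinates (4) near $\mathcal T$. The matrix $M=\Phi''(0)$ is invertible. Indeed, differentiating (3) shows that every vector transversal to $\mathcal T$ grows linearly under iteration, which a vector in the kernel of $M$ would not do.

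*Step 1. A resonant orbit with well-arranged collision times.* For a large prime $q$, choose $p\in\mathbb Z^2$ and $y_q=O(1/q)$ with $\nabla\Phi(y_q)=2\pi p/q$. Put
$$z_j(x)=(x_0+2\pi jp/q+x,\ y_q),\qquad t_j(x)=t(z_j(x)),\qquad j\in\mathbb Z/q\mathbb Z.$$
The points $z_j(0)$ form a periodic orbit, up to errors smaller than every power of $1/q$. As $q\to\infty$ they become dense in $\mathcal T$, uniformly in $x_0$.

We can choose $x_0$ so that, for all $i$ and $j$,
$$\|t_i(0)-t_j(0)\|\le q^{-5}\quad\Longrightarrow\quad|\nabla t_i(0)-\nabla t_j(0)|\le1/q. \tag{11}$$
To see this, regard $t_i(0)-t_j(0)$ as a function of $x_0$. Its first and second derivatives are bounded. Divide $\mathbb T^2$ into $O(q^2)$ squares of side $c/q$. If the gradient exceeds $1/q$ somewhere in a square, then one partial derivative exceeds $1/(2q)$ in modulus throughout that square. The left inequality of (11) then holds there on an area $O(q^{-5})$. Summing over squares and pairs, (11) fails on an area $O(1/q)$.

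We relabel the orbit so that $z_0(0)\to z_{\rm in}$ as $q\to\infty$.

*Step 2. The wall motion controls an effective potential.* Replace $D$ by $(1+\epsilon\sigma(t))D$, so that $\mathbf b_1=\sigma\mathbf b$. By (2), the sum of $-L_1$ over the points $z_j(x)$ telescopes. Up to errors smaller than every power of $1/q$, it equals
$$V(x)=-\sum_j\sigma(t_j(x))\,\Pi(z_j(x)),\qquad\Pi=(\mathbf v^--\mathbf v^+)\cdot\mathbf b\ge c>0.$$
We claim that the Taylor coefficients of $V$ at $0$ of degrees $1,\dots,2s$ can be given any prescribed bounded values. Moreover, $\sigma$ can be taken linear in these values, with $|\sigma|_{\mathcal C^l}=O(q^{6l})$ for every $l$.

On $\mathcal T$ we have $t=\theta_2+ug(\theta_1)+O(C)$ in $\mathcal C^1$, and $g$ is not constant. The gradient of $t$ along $\mathcal T$ therefore takes infinitely many directions. Choose $2s+1$ points of $\mathcal T$ at which the differentials $l_0,\dots,l_{2s}$ of $t$ are pairwise nonproportional. Choose orbit points converging to them, and call their collision times $\hat t_0,\dots,\hat t_{2s}$.

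There are only $q$ collision times. So each $\hat t_i$ lies in an interval $\mathcal I_i$ of length at most $q^{-5}$ whose endpoints are at distance at least $cq^{-6}$ from all collision times. Let $\phi_i$ be a smooth cutoff that equals $1$ near the collision times in $\mathcal I_i$ and $0$ near all the others, with $|\phi_i|_{\mathcal C^l}=O(q^{6l})$. For $1\le m\le2s$ and $0\le i\le m$, set
$$\sigma_{m,i}(t)=-\frac{\phi_i(t)\,(t-\hat t_i)^m}{\sum_{j:\,t_j(0)\in\mathcal I_i}\Pi(z_j(0))}.$$

Near $x=0$, the potential of $\sigma_{m,i}$ is a weighted sum of the functions $(t_j(x)-\hat t_i)^m$ with $t_j(0)\in\mathcal I_i$. At $x=0$ the weights are positive and add up to one. The Taylor coefficients of this potential are thus bounded. Those of degree less than $m$ are $O(q^{-5})$, and by (11) the part of degree $m$ is $l_i(x)^m+o(1)$.

By the Vandermonde determinant, $l_0^m,\dots,l_m^m$ form a basis of the homogeneous polynomials of degree $m$. The matrix that sends the coefficients of the $\sigma_{m,i}$ to the Taylor coefficients of $V$ is therefore bounded and, up to $o(1)$, block triangular with invertible diagonal blocks. Its inverse is bounded, which proves the claim.

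*Step 3. Removing the nonlinearity.* Let $Q$ be a high power of $q$, and put
$$\delta=2\pi/Q,\qquad\epsilon=\delta^2/q,\qquad y=y_q+\delta Y/q.$$
In the frame that moves with the orbit, one collision changes $(x,Y)$ by
$$\delta\,\big(q^{-1}\Phi''(y_q)Y,\ \partial_xL_1\big)+O(\delta^2q^\kappa).$$
This holds for bounded $(x,Y)$, with $2s+2$ derivatives in the variables and in the prescribed coefficients. The exponent $\kappa$ depends only on $s$. Composing $q$ collisions and increasing $\kappa$, we obtain the return map
$$T=\mathrm{id}+\delta\,\mathsf X_H+O(\delta^2q^\kappa),\qquad H=\tfrac12Y\cdot\Phi''(y_q)Y+V(x), \tag{12}$$
where $\mathsf X_H$ is the Hamiltonian vector field of $H$. We take the power defining $Q$ so high that $\delta$ outweighs all polynomial losses in this step. We also require that $\epsilon\sigma\to0$ in a prescribed $\mathcal C^l$ norm as $q\to\infty$.

By a linear symplectic change of variables we may assume $M=\operatorname{diag}(e_1,e_2)$ with $e_i=\pm1$. Put $(\Omega_1,\Omega_2)=(1,2s+1)$. Using Step 2, we prescribe the Taylor polynomial of $V$, up to a constant, to be
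$$V_{\mathbf c}=\frac12\sum_ie_i\Omega_i^2x_i^2+\sum_{1\le m_1+m_2\le s}c_{m_1m_2}\,x_1^{2m_1}x_2^{2m_2},$$
where $\mathbf c$ ranges over a small fixed ball. Let $H_{\mathbf c}=\frac12Y\cdot MY+V_{\mathbf c}$.

The Hamiltonian $H_{\mathbf 0}$ consists of two oscillators with frequencies $e_i\Omega_i$, which have no resonance of order $\le2s$. Every nearby Hamiltonian with a critical point at the origin therefore has a Birkhoff polynomial of degree $s$ in the oscillator actions $j_1,j_2$. This polynomial depends smoothly on the Taylor coefficients.

At $\mathbf c=\mathbf 0$, the derivative of this polynomial with respect to $c_{m_1m_2}$ is the angular average of $x_1^{2m_1}x_2^{2m_2}$. That average is a nonzero multiple of $j_1^{m_1}j_2^{m_2}$. Thus the map from $\mathbf c$ to the Birkhoff coefficients of $H_{\mathbf c}$ is a local diffeomorphism.

By (12), $T$ has a fixed point at distance $O(\delta q^\kappa)$ from the origin, depending smoothly on $\mathbf c$. Its $(2s-1)$-jet at this point is close to the identity in the finite-dimensional Lie group of symplectic jets. Taking the logarithm in that group, we see that it is the jet of the time-$\delta$ flow of a polynomial Hamiltonian $H_{\mathbf c}+o(1)$. The error tends to zero in $\mathcal C^1$ with respect to $\mathbf c$.

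We now fix a large $q$. By the inverse function theorem there is a smooth choice $\mathbf c(\nu)$, for small real $\nu$, for which the Birkhoff polynomial is exactly $\sum_i(e_i\Omega_i+\nu)j_i$. In normal coordinates $z\in\mathbb R^2\times\mathbb R^2$, which depend smoothly on $\nu$, we then have
$$T(z)=\mathcal R_\nu z+O(|z|^{2s}). \tag{13}$$
Here $\mathcal R_\nu$ rotates the two planes by the angles $\delta(e_i\Omega_i+\nu)$. In particular $\mathcal R_0^Q=\mathrm{id}$.

*Step 4. Slow escape.* Let $\varphi_{\min}$ be the smallest value of $\varphi$ on the periodic orbit at $\nu=0$. It is as close to $h$ as we wish when $q$ is large. For a trajectory starting at $z$, the smallest value of $\varphi$ during the next $q$ collisions is
$$\varphi_{\min}-\Lambda(z)+O(|z|^2+|\nu|).$$
The function $\Lambda$ is a maximum of finitely many nonzero linear forms, one for each collision at which $\varphi_{\min}$ is attained.

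Choose one of the two planes on which some of these forms does not vanish. On its unit circle, $\Lambda$ attains a positive maximum $\Lambda_1$ at finitely many points. Take a point $z^*$ of this circle whose finite $\mathcal R_0$ orbit avoids those points. Then choose $\Lambda_0>0$ with
$$\max_i\Lambda(\mathcal R_0^iz^*)<\Lambda_0<\Lambda_1 .$$
For small $\varrho>0$, set $\nu=\varrho^s$ and take the hole $h'=\varphi_{\min}-\Lambda_0\varrho$. Consider the ball $|z-\varrho z^*|\le c_1\varrho$, with $c_1$ small and fixed.

Since $\mathcal R_\nu$ is an isometry, (13) gives on this ball
$$T^iz=\mathcal R_\nu^iz+O(i\varrho^{2s})=\mathcal R_\nu^iz+o(\varrho),\qquad 0\le i\le Q\varrho^{-s}.$$
For $i\le c_1\varrho^{-s}$, the point $T^iz$ is within $Kc_1\varrho$ of $\varrho\,\mathcal R_0^iz^*$. The particle therefore stays strictly outside the hole.

On the other hand, $\mathcal R_\nu^Q$ is a rotation by $2\pi\varrho^s$. So for some $i\le Q\varrho^{-s}$, the point $T^iz$ is within $Kc_1\varrho$ of $\varrho$ times a maximizer of $\Lambda$. The particle then hits the interior of the hole.

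Every point of the ball thus escapes, and none does so before a time $c\varrho^{-s}$.

*Step 5. Placing the ensemble.* The center of the ball is close to $z_{\rm in}$. Its incoming flight therefore crosses the innermost ellipse at a time $t_*$ close to $0$, with a speed $v_*$ close to $v_0$. Both differences are arbitrarily small if we take first $q$ large and then $\varrho$ small.

Replace the modified law $\tilde D$ by
$$D'(t)=\frac{v_0}{v_*}\,\tilde D(t+t_*).$$
This rescaling and time shift maps trajectories to trajectories and leaves their collision angles $\varphi$ unchanged. The central trajectory now belongs to the ensemble. All members whose two launch parameters are within $c\varrho$ of it have their first collision in the transformed ball. Hence
$$R(t)\ge c\varrho^2\qquad\text{at}\qquad t=c\varrho^{-s},$$
with constants independent of $\varrho$. Since $s>2n$, this gives $t>n$ and $R(t)>t^{-1/n}$ for small $\varrho$.

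These estimates involve a compact family of trajectories, a bounded number of transversal collisions and strict inequalities. They persist under small changes of the law and the hole, so $(D',h')\in\mathcal O_n$. As $(D',h')$ can be taken arbitrarily close to $(D,h)$, the set $\mathcal O_n$ is dense. ∎

In conclusion, the escape tail of the weakly and harmonically driven ellipse is at least of order $\ln t/t$, for almost every hole and initial speed. For generic nearby driving laws and holes it is bounded by no power law, so an asymptotic decay exponent is not a robust property of this billiard. Both mechanisms act on particles near KAM tori at the edge of the hole, and neither requires a crossing of the separatrix.

The results are asymptotic lower bounds, and they do not contradict the finite-time fits of Refs. [7,8]. We have not estimated the admissible amplitudes, so we do not claim that they include the simulated ones. Part (b) concerns topological genericity and does not decide whether the exactly harmonic law has an exponent in $(0,1)$. Any upper bound on $R(t)$ would require control of the motion between the KAM tori, and this remains open.

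---

[1] W. Bauer and G. F. Bertsch, Phys. Rev. Lett. **65**, 2213 (1990).

[2] L. A. Bunimovich and C. P. Dettmann, Phys. Rev. Lett. **94**, 100201 (2005).

[3] G. Cristadoro and R. Ketzmerick, Phys. Rev. Lett. **100**, 184101 (2008).

[4] D. L. Shepelyansky, Phys. Rev. E **82**, 055202 (2010).

[5] S. Lange, A. Bäcker, and R. Ketzmerick, EPL **116**, 30002 (2016).

[6] J. Koiller, R. Markarian, S. Oliffson Kamphorst, and S. Pinto de Carvalho, Nonlinearity **8**, 983 (1995).

[7] F. Lenz, F. K. Diakonos, and P. Schmelcher, *Scattering dynamics of driven closed billiards*, arXiv:0705.1126.

[8] F. Lenz, F. K. Diakonos, and P. Schmelcher, *Classical dynamics of the time-dependent elliptical billiard*, arXiv:0801.0686.

[9] E. D. Leonel and C. P. Dettmann, *Recurrence of particles in static and time varying oval billiards*, arXiv:1203.6235.

[10] A. P. Itin and A. I. Neishtadt, *Resonant phenomena in slowly perturbed elliptic billiards*, arXiv:nlin/0306004.

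[11] F. Lenz, F. K. Diakonos, and P. Schmelcher, Phys. Rev. Lett. **100**, 014103 (2008).

[12] C. P. Dettmann, V. Fain, and D. Turaev, Nonlinearity **31**, 667 (2018).

[13] J. Bourgain, F. Golse, and B. Wennberg, Commun. Math. Phys. **190**, 491 (1998).

[14] S. Gonchenko, D. Turaev, and L. Shilnikov, Nonlinearity **20**, 241 (2007); V. Gelfreich and D. Turaev, Regul. Chaotic Dyn. **15**, 159 (2010).

[15] K. G. Callis, *Absolutely periodic billiard orbits of arbitrarily high order*, arXiv:2209.11721.

[16] J. Pöschel, Commun. Pure Appl. Math. **35**, 653 (1982).

[17] Z. Shang, J. Dyn. Differ. Equ. **12**, 357 (2000).

[18] G. Popov and P. Topalov, *From KAM tori to isospectral invariants and spectral rigidity of billiard tables*, arXiv:1602.03155.

[19] S. Marmi and D. Sauzin, *Quasianalytic monogenic solutions of a cohomological equation*, Mem. Am. Math. Soc. **164**, no. 780 (2003).

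[20] P. Koosis, *Introduction to $H_p$ Spaces*, 2nd ed. (Cambridge University Press, 1998), Chap. III.
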